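\documentclass[11pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\setenumerate{label=$(\roman*)$}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\reg{\mathrm{reg}_e}
\newcommand\Pl{\mathrm{Pl}_n}
\newcommand\gr{\mathbb{Y}}
\newcommand\Sh{\mathrm{Sh}_\alpha}
\newcommand\tomega{\widetilde{\omega}}
\newcommand\homega{\widehat{\omega}}
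\newcommand\Oa{\Omega_{[\alpha]}}

\title{A short proof of the limit shape theorem for regularised partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rostam proved that the $e$-regularisation of a large Plancherel partition has a convex limit shape, obtained by shaking the curve of Kerov--Vershik and Logan--Shepp. We give a short proof, which compares the number of empty positions in a ladder with the length of a chord of that curve. The comparison is deterministic and gives an explicit error bound. It also yields the asymptotics of the first row and the first column.
\end{abstract}

\section{Introduction}

The irreducible complex representations of the symmetric group $\mathfrak{S}_n$ are labelled by the \textbf{partitions} of $n$. In characteristic $p$ the labels are the \textbf{$p$-regular} partitions, in which every part occurs fewer than $p$ times. James~\cite{james} attached to each partition $\lambda$ a $p$-regular partition, its \textbf{regularisation}, which labels a composition factor of the reduction modulo $p$ of the representation labelled by $\lambda$. His construction is combinatorial, and $p$ can be replaced in it by any integer $e\geq 2$. We write $\reg(\lambda)$ for the result.

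The \textbf{Plancherel measure} $\Pl$ weights each partition of $n$ by the squared dimension of its representation, divided by $n!$. Kerov--Vershik~\cite{kv} and Logan--Shepp~\cite{ls} showed that, under this measure, the rescaled upper rim $\tomega_\lambda$ of the Young diagram approaches a curve $\Omega$. Rostam~\cite{rostam} found the corresponding curve for $\reg(\lambda)$. It is described by \textbf{shaking}, a relative of Steiner symmetrisation due to Blaschke (see~\cite{ccg}), in which the parallel slices of a set are pushed against a fixed line.

\bigskip
Our purpose is to give a simple proof of Rostam's theorem. The definitions are recalled in Section~\ref{section:background}. Throughout, we fix $e\geq 2$ and put:
\[
\alpha\coloneqq 1-\frac2e,\qquad s\coloneqq\frac{2e}{\pi}\sin\frac{\pi}{e},\qquad x^+\coloneqq\Omega'^{-1}(\alpha)=2\cos\frac{\pi}{e}\in[0,2).
\]
Let $\Oa(x)\coloneqq\Omega(x)-\alpha x$, let $\Oa^{-1}$ be the inverse of its restriction to $[x^+,+\infty)$, and let:
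\[
\delta_x\coloneqq(1-\alpha)^{-1}\Oa(x)-\Oa^{-1}\bigl(\Oa(x)\bigr).
\]

\begin{theoremintro}[Rostam~\cite{rostam}]
\label{theorem:main}
\leavevmode
\begin{enumerate}
\item Exactly one point $x^-\in[-2,x^+)$ satisfies $\Oa(x^-)=2(1-\alpha)$, and the following equations determine a convex function $\Omega_e:\R\to\R$:
\begin{align*}
\Omega_e(x)&=\Omega(x)&&\text{if }x\leq x^-,\\
\Omega_e(x+\delta_x)&=\Omega(x)+\alpha\delta_x&&\text{if }x^-<x<x^+,\\
\Omega_e(x)&=x&&\text{if }x\geq s.
\end{align*}
\item Shaking the region $\gr(\Omega)$ between $\Omega$ and $|\cdot|$ against the line $y=-x$, along lines of slope $\alpha$, produces the region $\gr(\Omega_e)$.
\item For every $\eta>0$, the probability $\Pl\bigl(\|\tomega_{\reg(\lambda)}-\Omega_e\|_\infty>\eta\bigr)$ tends to $0$ as $n\to+\infty$.
\end{enumerate}
\end{theoremintro}

We obtain the convergence from an inequality valid for each individual partition.

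\begin{theoremintro}
\label{theorem:bound}
Every partition $\lambda$ of $n\geq1$ satisfies:
\[
\bigl\|\tomega_{\reg(\lambda)}-\Omega_e\bigr\|_\infty\leq e\,\bigl\|\tomega_\lambda-\Omega\bigr\|_\infty+\frac{2e+1}{\sqrt n}.
\]
\end{theoremintro}

The other main statement of~\cite{rostam} also has a direct proof.

\begin{theoremintro}[Rostam~\cite{rostam}]
\label{theorem:edges}
Under $\Pl$, the lengths of the first row and of the first column of $\reg(\lambda)$, divided by $\sqrt n$, tend in probability to $2$ and to $s$ respectively.
\end{theoremintro}

The proof in~\cite{rostam} encloses $\tomega_\lambda$ between two dilations of $\Omega$ and applies the shaking to the three regions. The diagram of a regular partition is in general not stable under shaking, so it is enclosed in turn between an inner and an outer ``flattening'', constructed corner by corner. We need neither enclosure, and we never shake a Young diagram. The idea is to look at the positions \emph{outside} the diagram. Those of a given ladder are equally spaced on a line of slope $\alpha$, and they approximately fill a single chord of the convex curve $\Omega$. Regularisation packs them at the end of the ladder, so their number locates the new rim. In suitable coordinates, this number and the length of the chord can be compared in a few lines.

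The slope $\alpha$, the function $\Oa$ and the use of its chords come from~\cite{rostam}. So does the idea of pushing the epigraph of $\Omega$ against the line $y=x$: it serves to prove convexity in~\cite[\S4.3]{rostam}, and here it defines $\Omega_e$. Counting along ladders is a standard technique, used for instance by Fayers~\cite[\S1.2.3]{fayers} to find the first column of a regularisation. Our estimate is modelled on the classical fact that monotone rearrangement does not increase uniform distances.

\bigskip
The paper is arranged as follows. Section~\ref{section:background} contains the definitions and the change of coordinates. In Section~\ref{section:shape} we construct $\Omega_e$ and prove parts $(i)$ and $(ii)$ of Theorem~\ref{theorem:main}. In Section~\ref{section:limit} we count the empty positions in the ladders, and deduce Theorem~\ref{theorem:bound}, part $(iii)$ of Theorem~\ref{theorem:main}, and Theorem~\ref{theorem:edges}.

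\section{Background}
\label{section:background}

We follow the conventions of~\cite{rostam}, but use none of its results.

\subsection{Regularisation}

A \emph{node} is a pair $(a,b)\in\Z_{\geq1}^2$, placed in row $a$ and column $b$, with rows numbered downwards. The \emph{Young diagram} of a partition $\lambda$ consists of the nodes with $b\leq\lambda_a$. We call the other nodes the \emph{holes} of $\lambda$, and we write $\lambda'_b$ for the length of column $b$.

For $\ell\in\Z$, the \emph{ladder of level $\ell$} is the finite set of nodes such that:
\begin{equation}
\label{equation:ladder}
(a-1)+(e-1)(b-1)=\ell.
\end{equation}
(In the usual numbering this is ladder $\ell+1$.) Read from the bottom up, its nodes lie in columns $1,2,3,\dots$. To form $\reg(\lambda)$, one replaces in each ladder the nodes of the diagram of $\lambda$ by the same number of highest nodes of that ladder. The outcome is again the diagram of a partition~\cite{james}.

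\subsection{Limit shape}

In the \emph{Russian convention}, the node $(a,b)$ is drawn as the square whose vertical diagonal joins $(a-b,a+b-2)$ to $(a-b,a+b)$. The upper rim of the diagram of $\lambda$, continued by $|x|$, is the graph of a function $\omega_\lambda\geq|\cdot|$. This function has slope $\pm1$ between consecutive integers, satisfies $\omega_\lambda(x)\in x+2\Z_{\geq0}$ for $x\in\Z$, and differs from $|\cdot|$ exactly on $(-\lambda_1,\lambda'_1)$. For all $(a,b)\in\Z^2$ we have:
\begin{equation}
\label{equation:hole}
(a,b)\text{ is a hole of }\lambda\iff\omega_\lambda(a-b)\leq a+b-2.
\end{equation}
Here the inequality forces $a,b\geq1$, because $\omega_\lambda\geq|\cdot|$.

If $\lambda$ is a partition of $n\geq1$, we put $\tomega_\lambda(x)\coloneqq\omega_\lambda(x\sqrt n)/\sqrt n$. Finally, let:
\[
\Omega(x)\coloneqq\frac2\pi\Bigl(x\arcsin\frac x2+\sqrt{4-x^2}\Bigr)\quad\text{if }|x|\leq2,\qquad\Omega(x)\coloneqq|x|\quad\text{if }|x|\geq2.
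\]
On $[-2,2]$ we have $\Omega'(x)=\frac2\pi\arcsin\frac x2$. Thus $\Omega$ is even, convex and of class $\mathcal{C}^1$, with $\Omega(x)>|x|$ for $|x|<2$. The next theorem is our only probabilistic input.

\begin{theorem}[\cite{kv,ls}, see {\cite[Chapter 1]{romik}}]
\label{theorem:VKLS}
Under $\Pl$, as $n\to+\infty$, we have $\|\tomega_\lambda-\Omega\|_\infty\to0$ in probability. In addition, $\lambda_1/\sqrt n\to2$ and $\lambda'_1/\sqrt n\to2$ in probability.
\end{theorem}

The second assertion will be needed only for the first row in Theorem~\ref{theorem:edges}.

\subsection{Shakings}

Suppose that $h\geq|\cdot|$ is continuous and differs from $|\cdot|$ exactly on a bounded interval $(u,v)$. We then write $\gr(h)\coloneqq\{(x,y):u\leq x\leq v,\ |x|\leq y\leq h(x)\}$.

The \emph{shaking} $\Sh(K)$ of a compact set $K\subseteq\R^2$ is defined line by line. For each line $L$ of slope $\alpha$ that meets $K$, replace $K\cap L$ by the closed segment of $L$ that has the same one-dimensional measure and has its left endpoint on the line $y=-x$.

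We label these lines by defining the \emph{level} of a point $(x,y)$ to be:
\[
\frac e2(y-\alpha x)=x+\frac e2(y-x).
\]
The line of level $\ell$ meets $y=x$ at abscissa $\ell$, and meets $y=-x$ at abscissa $-\ell/(e-1)$. The bottom vertex $(a-b,a+b-2)$ of a node has the level~\eqref{equation:ladder} of its ladder. For $h:\R\to\R$, we denote the level of the point $(x,h(x))$ by:
\[
\widehat h(x)\coloneqq\frac e2\bigl(h(x)-\alpha x\bigr)=x+\frac e2\bigl(h(x)-x\bigr).
\]
The map $h\mapsto\widehat h$ multiplies uniform distances by $e/2$, and $h$ is convex if and only if $\widehat h$ is. If $h$ is $1$-Lipschitz then $\widehat h$ is $(e-1)$-Lipschitz. We abbreviate $\{x\in\R:h(x)\leq\ell\}$ to $\{h\leq\ell\}$. Segments are closed, and a point is a segment of length $0$.

\section{Shaking the limit shape}
\label{section:shape}

We construct $\Omega_e$ by translating each sublevel set $\{\widehat\Omega\leq\ell\}$ until its right endpoint is $\ell$.

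\subsection{Shaking functions}

Let $F\coloneqq\widehat\Omega=(1-\alpha)^{-1}\Oa$. This convex function satisfies $F(x)\geq\max\bigl(x,(1-e)x\bigr)$, with equality for $|x|\geq2$. Its derivative $\frac e2(\Omega'-\alpha)$ is negative before $x^+$ and positive after $x^+$. Hence:
\[
\min F=\frac e2\bigl(\Omega(x^+)-x^+\Omega'(x^+)\bigr)=\frac e\pi\sqrt{4-(x^+)^2}=s,
\]
and $s<F(2)=2$. For $\ell\geq s$, write:
\[
\{F\leq\ell\}=[p(\ell),q(\ell)],\qquad X(\ell)\coloneqq\ell-\bigl(q(\ell)-p(\ell)\bigr).
\]
The functions $p$ and $q$ are the inverses of the two monotone branches of $F$, so they are continuous. As the epigraph of $F$ is convex, $p$ is convex and $q$ is concave. Thus $X$ is continuous and convex, with $X(s)=s$. For $\ell\geq2$ we have $q(\ell)=\ell$, so $X(\ell)=p(\ell)$, which tends to $-\infty$ as $\ell\to+\infty$. A convex function with this limit is strictly decreasing. Therefore $X$ is a decreasing bijection from $[s,+\infty)$ onto $(-\infty,s]$.

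\begin{definition}
Let $G(x)\coloneqq X^{-1}(x)$ for $x\leq s$ and $G(x)\coloneqq x$ for $x\geq s$. We define $\Omega_e(x)\coloneqq\alpha x+\frac2eG(x)$, so that $\widehat{\Omega}_e=G$.
\end{definition}

By construction, $G(x)\geq x$, and the epigraph of $G$ is:
\begin{equation}
\label{equation:epigraph}
\bigl\{(x,\ell):\ell\geq s,\ X(\ell)\leq x\leq\ell\bigr\}.
\end{equation}
In other words, for all real numbers $x\leq\ell$:
\begin{equation}
\label{equation:chord}
G(x)\leq\ell\iff\{F\leq\ell\}\text{ contains a segment of length }\ell-x.
\end{equation}

\begin{proposition}
\label{proposition:formula}
The function $\Omega_e$ is the one described in Theorem~\ref{theorem:main}$(i)$. It is $1$-Lipschitz, it exceeds $|\cdot|$ on $(-2,s)$, and it equals $|\cdot|$ elsewhere.
\end{proposition}

\begin{proof}
The set~\eqref{equation:epigraph} is convex because $X$ is convex. Hence $G$ and $\Omega_e$ are convex. For $x\geq s$, the equality $G(x)=x$ gives $\Omega_e(x)=x$.

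Let $x\leq x^+$ and $\ell\coloneqq F(x)$. Then $p(\ell)=x$ and $\delta_x=\ell-q(\ell)=F(q(\ell))-q(\ell)\geq0$. It follows that $x+\delta_x=X(F(x))$. So $x\mapsto x+\delta_x$ is an increasing bijection from $(-\infty,x^+]$ onto $(-\infty,s]$, and $G(x+\delta_x)=F(x)$, that is:
\begin{equation}
\label{equation:formula}
\Omega_e(x+\delta_x)=\Omega(x)+\alpha\delta_x.
\end{equation}
The equation for $x^-$ reads $F(x^-)=2$. As $s<2\leq F(-2)$, its only solution to the left of $x^+$ is $p(2)$, which lies in $[-2,x^+)$. For $x\leq x^-$ we have $\ell\geq2$, so $\delta_x=0$ and $\Omega_e(x)=\Omega(x)$. The three equations of Theorem~\ref{theorem:main}$(i)$ therefore hold, and they give $\Omega_e$ on $(-\infty,x^-]$, on $(x^-,s)$ and on $[s,+\infty)$ respectively.

In particular $\Omega_e=|\cdot|$ outside $(-2,s)$, so the convex function $\Omega_e$ is $1$-Lipschitz. Now let $z\in(-2,s)$ and write $z=x+\delta_x$ with $-2<x<x^+$. We have $\Omega_e(z)>z$ because $G(z)>s>z$, and $\Omega_e(z)+z\geq\Omega(x)+x>0$ by~\eqref{equation:formula}.
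\end{proof}

\begin{example}
For $e=2$ we have $F=\Omega$ and $p=-q$. Thus $x^-=-2$, $x^+=0$ and $s=4/\pi$, and~\eqref{equation:formula} becomes $\Omega_2\bigl(2x+\Omega(x)\bigr)=\Omega(x)$ for $x\leq0$.
\end{example}

\subsection{Shaking graphs}

The next statement is Theorem~\ref{theorem:main}$(ii)$. It is not needed for the convergence.

\begin{proposition}
We have $\Sh\bigl(\gr(\Omega)\bigr)=\gr(\Omega_e)$.
\end{proposition}

\begin{proof}
Both $\gr(\Omega)$ and $\gr(\Omega_e)$ contain the segment from $(0,0)$ to $(-2,2)$, and by convexity both lie in the triangle $|x|\leq y\leq2$. So each of them meets the line of level $\ell$ exactly when $0\leq\ell\leq2(e-1)$. Fix such a line and identify its points with their abscissae. Its part with $y\geq|x|$ is $J\coloneqq[-\ell/(e-1),\ell]$, and the slices of the two regions are:
\[
\{x\in J:x\leq2,\ F(x)\geq\ell\}\qquad\text{and}\qquad\{x\in J:x\leq s,\ G(x)\geq\ell\}.
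\]
If $\ell<s$, both slices equal $J$, which shaking does not move. If $\ell\geq s$, then $[p(\ell),q(\ell)]$ is contained in $J$ and contains every point of $J$ larger than $2$. The first slice is thus $J\setminus[p(\ell),q(\ell)]$, up to at most two points. Shaking turns it into $[-\ell/(e-1),X(\ell)]$, which is the second slice by the definition of $G$.
\end{proof}

\section{Limit shape for the regularisation}
\label{section:limit}

In this section $\lambda$ is a partition of $n\geq1$ and $\mu\coloneqq\reg(\lambda)$. We first give a discrete counterpart of~\eqref{equation:chord}, and then compare the two criteria.

\subsection{Counting holes}

For $\ell\in\Z$, put:
\[
N(\ell)\coloneqq\#\bigl\{x\in\ell+e\Z:\homega_\lambda(x)\leq\ell\bigr\}.
\]

\begin{lemma}
\label{lemma:holes}
If $x\in\Z$, $k\in\Z_{\geq0}$ and $\ell=x+ek$, then:
\[
\homega_\mu(x)\leq\ell\iff N(\ell)>k.
\]
\end{lemma}

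\begin{proof}
The solutions $(a,b)\in\Z^2$ of~\eqref{equation:ladder} correspond bijectively to the elements of $\ell+e\Z$, through $a-b=\ell-e(b-1)$. By~\eqref{equation:hole}, such a pair is a hole of a partition $\nu$ if and only if $\homega_\nu(a-b)\leq\ell$. Hence $N(\ell)$ is the number of holes of $\lambda$ in the ladder of level $\ell$. The holes of $\mu$ in this ladder are its $N(\ell)$ lowest nodes, so they lie in columns $1,\dots,N(\ell)$. The pair corresponding to $x$ has $b=k+1$, so it is a hole of $\mu$ exactly when $k+1\leq N(\ell)$.
\end{proof}

\begin{remark}
The lemma says that the sequence $\bigl(\mu'_b+(e-1)(b-1)\bigr)_{b\geq1}$ is obtained by sorting $\bigl(\lambda'_b+(e-1)(b-1)\bigr)_{b\geq1}$. For $e=2$, rearrangements of this kind are familiar from the rook equivalence of Ferrers boards~\cite{gjw}. We do not use this formulation.
\end{remark}

\subsection{Uniform convergence}

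Let $F_n(x)\coloneqq\sqrt n\,F(x/\sqrt n)$ and $G_n(x)\coloneqq\sqrt n\,G(x/\sqrt n)$. The criterion~\eqref{equation:chord} is invariant under dilation, so it holds for $F_n$ and $G_n$. By Proposition~\ref{proposition:formula}, the function $G_n$ is $(e-1)$-Lipschitz. We set:
\begin{equation}
\label{equation:epsilon}
\varepsilon\coloneqq\|\homega_\lambda-F_n\|_\infty=\frac e2\sqrt n\,\|\tomega_\lambda-\Omega\|_\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:bound}]
Fix $x\in\Z$ and let $\ell\coloneqq\homega_\mu(x)$. Then $\ell=x+ek$, where $k=\frac12(\omega_\mu(x)-x)$ is a non-negative integer.

By Lemma~\ref{lemma:holes} we have $N(\ell)\geq k+1$. The interval $\{F_n\leq\ell+\varepsilon\}$ contains $\{\homega_\lambda\leq\ell\}$. It therefore contains $k+1$ points of $\ell+e\Z$, and hence a segment of length $ek$. Criterion~\eqref{equation:chord} gives $G_n(x+\varepsilon)\leq\ell+\varepsilon$, and the Lipschitz bound gives:
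\[
G_n(x)\leq\ell+e\varepsilon.
\]

For the opposite inequality, put $\varepsilon'\coloneqq\varepsilon+e$ and suppose that $k\geq1$. As $\homega_\mu(x)>\ell-e$, Lemma~\ref{lemma:holes} gives $N(\ell-e)\leq k-1$. The set $\{F_n\leq\ell-\varepsilon'\}$ is contained in $\{\homega_\lambda\leq\ell-e\}$. It therefore contains fewer than $k$ points of $\ell+e\Z$, and hence no segment of length $ek$. Criterion~\eqref{equation:chord} gives $G_n(x-\varepsilon')>\ell-\varepsilon'$, and the Lipschitz bound gives:
\[
G_n(x)\geq\ell-e\varepsilon'.
\]
This also holds when $k=0$, since then $G_n(x)\geq x=\ell$.

We have shown that $|\homega_\mu-G_n|\leq e(\varepsilon+e)$ on $\Z$. Multiplying by $2/(e\sqrt n)$, we get:
\[
|\tomega_\mu-\Omega_e|\leq e\,\|\tomega_\lambda-\Omega\|_\infty+\frac{2e}{\sqrt n}\qquad\text{on }\frac{1}{\sqrt n}\Z.
\]
Every real number is within $1/(2\sqrt n)$ of this lattice and $\tomega_\mu-\Omega_e$ is $2$-Lipschitz. Adding $1/\sqrt n$ to the bound thus makes it valid on $\R$.
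\end{proof}

Theorem~\ref{theorem:bound} and the first assertion of Theorem~\ref{theorem:VKLS} give Theorem~\ref{theorem:main}$(iii)$. The proof of Theorem~\ref{theorem:main} is complete.

\subsection{First row and first column}

\begin{proof}[Proof of Theorem~\ref{theorem:edges}]
The node $(\ell+1,1)$ is the lowest of its ladder, so it is a hole of $\mu$ exactly when $N(\ell)>0$. Hence $\mu'_1$ is the least $\ell$ with $N(\ell)>0$. Since $\homega_\lambda(x)\in x+e\Z$ for $x\in\Z$, and since $\homega_\lambda$ is affine between consecutive integers, this means that:
\[
\mu'_1=\min_{\Z}\homega_\lambda=\min_{\R}\homega_\lambda.
\]
Now $\min F_n=s\sqrt n$, so~\eqref{equation:epsilon} yields $|\mu'_1/\sqrt n-s|\leq\frac e2\|\tomega_\lambda-\Omega\|_\infty$, which tends to $0$ in probability.

The nodes of the first row are the highest of their ladders, so $\mu_1\geq\lambda_1$. Moreover, $(1,\mu_1)$ shares its ladder with some node $(a,b)$ of the diagram of $\lambda$. By~\eqref{equation:ladder} and~\eqref{equation:hole}:
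\[
\mu_1=b+\frac{a-1}{e-1}\leq a+b-1\leq\omega_\lambda(a-b).
\]
We have $|a-b|\leq\max(\lambda_1,\lambda'_1)$, and $\Omega$ is even and increasing on $[0,+\infty)$. Thus:
\[
\frac{\lambda_1}{\sqrt n}\leq\frac{\mu_1}{\sqrt n}\leq\Omega\left(\frac{\max(\lambda_1,\lambda'_1)}{\sqrt n}\right)+\|\tomega_\lambda-\Omega\|_\infty.
\]
By Theorem~\ref{theorem:VKLS}, both bounds tend to $2=\Omega(2)$ in probability.
\end{proof}

Since $\tomega_\mu$ differs from $|\cdot|$ exactly on $(-\mu_1/\sqrt n,\mu'_1/\sqrt n)$, this also proves the convergence of the supports obtained in~\cite{rostam}.

\end{document}
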